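\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Gm}{\Gamma_{\mu}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oW}{\overline{W}}
\title{Chern numbers of minimal threefolds\\ with given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
Let $\varepsilon>0$. We show that all but finitely many pairs $(K^3,\chi(\omega))$ with $K^3$ even and
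$(6+\varepsilon)\chi(\omega)\leq K^3\leq(64-\varepsilon)\chi(\omega)$ belong to simply connected smooth minimal
threefolds of general type. The number $64$ is the Miyaoka--Yau bound.
For each such pair the Euler number takes every even value in an interval of length proportional to $\chi(\omega)$.
The trivial group can be replaced by the fundamental group of any smooth projective variety.

\vspace{2mm}\noindent
{\bf 2020 Mathematics Subject Classification:} 14J30, 14E20, 14F35\\
{\bf Key words:} Geography of threefolds, Chern numbers, Ball quotient, Double cover
\end{abstract}

\section{Introduction}

We work over $\CC$. In this paper a {\it minimal threefold} is a smooth connected projective threefold $Z$ whose
canonical class $K_Z$ is nef and big. Its Chern numbers are recorded by
$$\cc(Z)=\bigl(K_Z^3,\ \chi(\omega_Z),\ e(Z)\bigr)=\bigl(-c_1^3,\ -c_1c_2/24,\ c_3\bigr).$$
By Riemann--Roch and Hodge symmetry this vector lies in the lattice
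$$\Lambda=2\ZZ\times\ZZ\times2\ZZ .$$
The {\it slope} of a vector $(w_1,w_2,w_3)$ is $w_1/w_2$, and the slope of $Z$ is that of $\cc(Z)$.
A {\it projective group} is the fundamental group of a smooth projective variety.

The geography problem asks which Chern numbers occur for minimal varieties of general type, and in particular for
the simply connected ones. For surfaces, Persson~\cite{persson} filled large regions of negative signature by
imposing singular points on the branch curves of double covers, and Chen~\cite{chen} reached a region of positive
signature with simply connected surfaces. Sommese~\cite{sommese} proved that the ratios $c_1^2/c_2$ are dense up
to the Bogomolov--Miyaoka--Yau bound. Density near this bound was obtained for simply connected surfaces by
Roulleau and Urz\'ua~\cite{RU}, and for any projective group by Troncoso and Urz\'ua~\cite{TU}.
A minimal threefold satisfies the Miyaoka--Yau inequality
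\begin{equation}\label{MY}
0<K_Z^3\leq 64\chi(\omega_Z)
\end{equation}
(see~\cite{yau},~\cite{GKPT}), with equality for ball quotients. Chang and Lopez~\cite{CL} bounded $|e(Z)|$ by a
constant multiple of $K_Z^3$. The existence side of the problem in dimension three was taken up by
Hunt~\cite{hunt} and Liu~\cite{liu}, who studied the ratios of the Chern numbers.

Here we consider the Chern numbers themselves, with the fundamental group fixed. Our result is the following.

\vskip3mm
{\bf Main Theorem.} {\it Let $\pi$ be a projective group and $\varepsilon>0$. Then there are $c>0$ and $\chi_0$
with the following property. Let $\chi\geq\chi_0$ be an integer and $v$ an even integer with
$$(6+\varepsilon)\chi\leq v\leq(64-\varepsilon)\chi .$$
Then there is an interval $J$ of length $c\chi$ such that for every even $e\in J$ there is a minimal threefold $Z$
with $\pi_1(Z)\cong\pi$ and $\cc(Z)=(v,\chi,e)$.}
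\vskip3mm

By (\ref{MY}) the number $64$ cannot be increased, and by~\cite{CL} the length of $J$ has the largest possible
order of magnitude. We do not treat slopes at most $6$, and we do not determine the whole range of $e(Z)$.

Section 2 contains the general tools. In Section 3 we choose a ball quotient whose Albanese map is unramified and
birational. In Section 4 we use its abelian covers to build fivefolds in which complete intersections have
fundamental group $\pi$. Sections 5 and 6 prove Main Theorem for two overlapping ranges of slopes.

\section{General theory}

We often write line bundles additively, and use the same letter for a class and its pullbacks.
A line bundle is {\it free} if it is globally generated. We recall three known facts.

\begin{remark}\label{known}
{\rm i)} {\rm(Armstrong~\cite{armstrong})} If a group $\Pi$ acts properly discontinuously by automorphisms on a
simply connected complex manifold $M$, then $\pi_1(M/\Pi)$ is the quotient of $\Pi$ by the subgroup generated by
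the elements with a fixed point.\\
{\rm ii)} Let $S$ be a smooth projective surface and $C$ a general member of a base point free linear system
which defines a generically finite map. Then $C$ is connected, $\pi_1(C)\to\pi_1(S)$ is surjective
{\rm(\cite[Theorem 1.1]{FL})}, and the kernel of $\pi_1(S\setminus C)\to\pi_1(S)$ is abelian
{\rm(\cite[Proposition 3.27]{nori})}.\\
{\rm iii)} Blowing up a point of a smooth $n$-fold, with exceptional divisor $E$, multiplies the total Chern class
by $(1+E)(1-E)^n$. We have $(-E)^n=-1$.
\end{remark}

\begin{proposition}\label{double}
Let $A$ be a free and big line bundle on a smooth projective threefold $Y$, and let $Z\to Y$ be the double cover
defined by a general $B\in|2A|$. Then $Z$ is smooth, $K_Z$ is the pullback of $K_Y+A$, and
$\pi_1(Z)\cong\pi_1(Y)$. Moreover,
$$\cc(Z)=\bigl(2(K_Y+A)^3,\ \chi(K_Y)+\chi(K_Y+A),\ 2e(Y)-e(B)\bigr).$$
\end{proposition}

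\begin{proof}
Only the assertion on $\pi_1$ is not standard. Let $S\subset Y$ be a smooth very ample surface and $C=B\cap S$.
By the Lefschetz theorem we may replace $Y$ and $Z$ by $S$ and its preimage $S'$.
The kernel of $\pi_1(S\setminus C)\to\pi_1(S)$ is abelian and normally generated by a meridian $m$.
The fundamental group of the normal circle bundle of $C$ centralizes $m$ and maps onto $\pi_1(S)$.
Hence the kernel is $\langle m\rangle$.
The cover corresponds to a homomorphism $\varphi:\pi_1(S\setminus C)\to\ZZ/2$ with $\varphi(m)\neq0$, so
$\pi_1(S')=\ker\varphi/\langle m^2\rangle\cong\pi_1(S)$.
\end{proof}

\begin{lemma}\label{abelian}
Let $L$ be very ample on an abelian variety $A$ of dimension $q\geq2$, and let $P$ be a subset of a coset of the
torsion subgroup $A[l]$. If $M-q(l^2+1)L$ is ample, then $M\otimes\cI_P$ is globally generated.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the coset and $E$ the exceptional divisor of its blow-up.
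Since $\Sigma$ is a fibre of multiplication by $l$, the class $l^2L-E$ is nef.
If $M'-ql^2L$ is ample, then $M'-qE$ is nef and big. By Kawamata--Viehweg vanishing,
$H^i(M'\otimes\cI_\Sigma)=0$ for $i>0$. As $\cI_P/\cI_\Sigma$ has finite length, the same holds for $\cI_P$.
Thus $M\otimes\cI_P$ is $0$-regular with respect to $L$, and hence globally generated.
\end{proof}

The next lemma is a variant, with fixed curves, of the construction of Godeaux and Serre~\cite{serre}.

\begin{lemma}\label{surface}
Let $T$ be a smooth projective variety. Let a finite group $G$ act on a projective variety $X$, preserving the
isomorphism class of a free line bundle $\cL$, and let $\sigma_1,\dots,\sigma_s\in G$ be involutions.
Then there are a smooth projective $G$-surface $V$, a $G$-invariant morphism $V\to T$ and a free line bundle $M$
on $V$ such that:\\
{\rm 1)} $\pi_1(V)\to\pi_1(T)$ is an isomorphism;\\
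{\rm 2)} every non-trivial stabilizer is conjugate to some $\langle\sigma_i\rangle$, and the fixed locus of each
$\sigma_i$ is non-empty of pure dimension one;\\
{\rm 3)} $\cL\boxtimes M$ has a $G$-linearization on $X\times V$.
\end{lemma}

\begin{proof}
A central extension of $G$ by $\CC^*$ acts on $\cL$, and hence on $U=H^0(X,\cL)\otimes\CC[G]^{3}$.
Thus $G$ acts on the space $\PP(U)$ of lines, and $\cL\boxtimes\cO(1)$ is $G$-linearized.
Because of the factor $\CC[G]$, every common eigenspace of a subgroup $K\subset G$ has dimension $\dim U/|K|$.
So the points with non-trivial stabilizer form a set of codimension at least $3$, and for each $i$ there are
infinitely many points with stabilizer exactly $\langle\sigma_i\rangle$.

Choose such points $z_i\in T\times\PP(U)$ in distinct orbits, and blow up these orbits.
The $(-1)$-eigenspace of $\sigma_i$ in the tangent space at $z_i$ gives a component of the new fixed locus of
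$\sigma_i$. Blow up these components and their translates, and call the result $T'$.
The points of $T'$ with non-trivial stabilizer form the last exceptional divisors, on which the stabilizers are
conjugates of the $\langle\sigma_i\rangle$, together with a set of codimension at least $3$.
Let $V$ be the preimage of a surface in $T'/G$ cut out by general very ample divisors, and let $M$ be the pullback
of $\cO(1)$. The theorems of Bertini and Lefschetz give the assertions.
\end{proof}

From now on we fix $\pi=\pi_1(T)$. A vector of $\Lambda$ is {\it realizable} if it equals $\cc(Z)$ for a minimal
threefold $Z$ with $\pi_1(Z)\cong\pi$. An interval $[\alpha,\beta]$ is {\it filled} if the conclusion of Main
Theorem holds in the range $\alpha\chi\leq v\leq\beta\chi$. Sections 5 and 6 both rest on the following criterion.

\begin{theorem}\label{criterion}
Let $a_1,\dots,a_s$ generate $\Lambda$. Let $I$ be a compact interval and $u:I\to\RR^3$ a continuous map with
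$u_1>0$. Assume that there are $\kappa>0$ and a dense subset $I'\subset I$ such that for each $t\in I'$ there are
sequences $b_d\in\Lambda$ and $n_d>0$ satisfying:\\
{\rm 1)} $n_d\to\infty$, $n_{d+1}/n_d\to1$ and $b_d/n_d\to u(t)$;\\
{\rm 2)} for large $d$, the vector $b_d+\sum x_ia_i$ is realizable for all integers $x_i\geq0$ with
$\sum x_i\leq\kappa n_d$.\\
If $u$ takes a value of slope less than $\alpha$ and a value of slope greater than $\beta$, then $[\alpha,\beta]$
is filled.
\end{theorem}

\begin{proof}
We use the maximum norm. By (\ref{MY}) we have $u_2\geq u_1/64>0$.
Choose $0<\eta\leq\kappa/2s$ so small that $w(t)=u(t)+\eta\sum a_i$ still has $w_2>0$ and still takes slopes on
both sides of $[\alpha,\beta]$. Choose $\delta>0$ such that every vector of norm at most $\delta$ has the form
$\sum y_ia_i$ with $|y_i|\leq\eta/2$.

Let $t\in I'$, let $d$ be large, and let $p\in\Lambda$ satisfy $\|p/n_d-w(t)\|\leq\delta/2$.
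Then $p-b_d=\sum x_ia_i$ with real $x_i\in[\eta n_d/2,\,3\eta n_d/2]$.
Rounding down the $x_i$ leaves a remainder in a fixed finite subset of $\Lambda$.
So the $x_i$ can be made integral by bounded changes, and $p$ is realizable by 2).

Take a finite set $I''\subset I'$ such that every point of $w(I)$ is within $\delta/8$ of $w(I'')$.
Given $(v,\chi)$ with $v/\chi\in[\alpha,\beta]$, write $(v,\chi)=r(w_1(t'),w_2(t'))$ with $t'\in I$ and $r>0$.
If $\chi$ is large, then by 1) there are $t\in I''$ and a large $d$ with $\|rw(t')/n_d-w(t)\|\leq\delta/4$.
Hence $(v,\chi,e)$ is realizable for all even $e$ with $|e-rw_3(t')|\leq\delta n_d/4$.
Since $\chi/n_d$ is bounded, this proves the theorem.
\end{proof}

\section{A three-dimensional ball quotient}

Let $\BB$ be the unit ball in $\CC^3$. A {\it reflection} will mean an involution of $\BB$ whose fixed locus has
dimension two.

\begin{theorem}\label{ball}
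There are a cocompact lattice $\Gamma\subset PU(3,1)$ and a torsion free normal subgroup $\Gamma_0$ of finite
index such that:\\
{\rm 1)} $\Gamma$ is generated by finitely many reflections;\\
{\rm 2)} the Albanese map of $X_0=\BB/\Gamma_0$ is unramified and birational onto its image;\\
{\rm 3)} if $\gamma\in\Gamma$ is a reflection, then no involution in $\gamma\Gamma_0$ has a fixed locus of
dimension one.
\end{theorem}

\begin{proof}
The weights $\mu=(3,3,3,3,3,1)/8$ satisfy the condition INT of Deligne and Mostow, and they define a cocompact
arithmetic lattice $\Gm\subset PU(3,1)$; see~\cite[(10.19), (11.4), \S12]{DM}.
The quotient $\BB/\Gm$ is the space $Q$ of $\mu$-stable $6$-tuples $(x_1,\dots,x_6)$ on $\PP^1$ modulo $PGL_2$.
The map $\BB\to Q$ is unramified over $M_{0,6}$. It has ramification index $4$ over $x_i=x_j$ for $i<j\leq5$, and
$2$ over $x_i=x_6$. Thus $\Gm$ is the quotient of $\pi_1(M_{0,6})$ by the relations $T_{ij}^4=T_{i6}^2=1$ on the
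meridians of these divisors. No three of $x_1,\dots,x_5$ coincide in $Q$, so forgetting $x_6$ defines a morphism
$Q\to\overline{M}_{0,5}$. Such forgetful maps were studied by Deraux~\cite{deraux}.

Let $\Gamma$ be the normal subgroup of $\Gm$ generated by the reflections $T_{ij}^2$ and $T_{i6}$.
Then $\Gm/\Gamma$ is the quotient of $\pi_1(M_{0,5})$ by the squares of the ten meridians.
The square roots of all cross-ratios define a $(\ZZ/2)^5$-cover of $\overline{M}_{0,5}$, branched to order two
along the boundary. It is a K3 surface (see~\cite{hirzebruch}; it is smooth, its canonical class is numerically
trivial and its Euler number is $24$), and so it is simply connected.
Therefore $\Gamma$ has index $32$, and it consists of the elements of $\Gm$ which fix the square roots of the
cross-ratios of $x_1,\dots,x_5$. As $\Gamma$ is finitely generated, 1) follows.

If $z$ is one of these cross-ratios, then the divisors of $z$ and $1-z$ on $\BB$ are divisible by $4$.
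So $(z^{1/4},(1-z)^{1/4})$ is a map from $\BB$ to the Fermat quartic.
Let $\cF_0$ be the space spanned by the pullbacks of holomorphic $1$-forms under all these maps.
A subgroup of finite index in $\Gm$ fixes $\cF_0$ pointwise, and each $z^{1/4}$ is a ratio of two forms in $\cF_0$.

By arithmeticity, $\Gm$ is an arithmetic subgroup of $\mathbf{G}(F)$, where $\mathbf{G}$ is an absolutely simple
adjoint group over a real number field $F$ with $\mathbf{G}(\RR)=PU(3,1)$.
The group $\mathbf{G}(F)$ commensurates $\Gm$, and it is dense in $\mathbf{G}(F_w)$ for every place $w$
\cite[Theorem 7.8]{PR}. For a finite set $D\subset\mathbf{G}(F)$ containing $1$, let $\cF$ be spanned by the
$\Gm$-translates of the spaces $g^*\cF_0$ with $g\in D$. It has finite dimension.
The group $PU(3,1)$ is transitive on the tangent directions of $\BB$, and these form a compact space modulo $\Gm$.
Hence $\cF$ generates the cotangent bundle of $\BB$ if $D$ is large, which we assume.
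(This use of the commensurator is known; compare~\cite{LP}.)

Let $\Gamma_0\subset PU(3,1)$ be the group of all elements which fix $\cF$ pointwise.
It is closed, acts freely on $\BB$, is normalized by $\Gm$, and contains a subgroup of finite index in $\Gm$.
By the Borel density theorem its Lie algebra is an ideal, and therefore zero. So $\Gamma_0$ is a torsion free
cocompact lattice.

We show that $\Gamma_0\subset\Gamma$. Put $\Gamma'=\Gamma_0\Gm$ and $n=[\Gamma':\Gm]$.
The map $\BB\to\overline{M}_{0,5}$ is $\Gamma'$-invariant. Let $\BB_x$ be its fibre over a general point
$x=(x_1,\dots,x_5)$. The orbifold $\BB_x/\Gm$ is $\PP^1$ with the five points $x_i$ of order two, so its Euler
number is $-1/2$. It is an orbifold covering of degree $n$ of $\BB_x/\Gamma'$.
If $n>1$, then $\BB_x/\Gamma'$ has genus zero and Euler number greater than $-1/2$, and so it has at most four
orbifold points. The coverings of such orbifolds form countably many families of dimension at most one, whereas
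$\dim M_{0,5}=2$. Hence $n=1$. Since $\Gamma_0$ fixes every $z^{1/4}$, we get $\Gamma_0\subset\Gamma$.

The Albanese map of $X_0$ is unramified by the choice of $\cF$. Let $X^*$ be the normalization of its image.
The map $X_0\to X^*$ is finite, surjective and unramified, with normal target, so it is \'etale.
Thus $X^*=\BB/\Gamma^*$ with $\Gamma^*\supset\Gamma_0$. All holomorphic $1$-forms on $X_0$ come from $X^*$, so
$\Gamma^*$ fixes $\cF$ pointwise and equals $\Gamma_0$. This proves 2).

Finally we enlarge $D$ to obtain 3). Choose a finite place $w$ at which $\mathbf{G}$ is isotropic, and let $K$ be
the closure of $\Gm$ in $\mathbf{G}(F_w)$. It is compact.
The intersection of the groups $g^{-1}Kg$, $g\in\mathbf{G}(F)$, is a compact normal subgroup of $\mathbf{G}(F_w)$,
and hence trivial. The set
$$\{\gamma^{-1}\gamma'\mid\gamma,\gamma'\in K,\ \operatorname{tr}\operatorname{Ad}\gamma=3,\
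\operatorname{tr}\operatorname{Ad}\gamma'=-1\}$$
is compact and does not contain $1$. So it is disjoint from $\bigcap_{g\in D}g^{-1}Kg$ if $D$ is large.
Apply the inclusion proved above to one admissible space $\cF_1$, and choose $\cF$ so that it contains
$g^*\cF_1$ for these finitely many $g$. Then $\Gamma_0\subset g^{-1}\Gm g$ for each of them, and so $\Gamma_0$
misses the displayed set. A reflection has adjoint trace $3$, and an involution with a one-dimensional fixed locus
has adjoint trace $-1$. This proves 3).
\end{proof}

By Hirzebruch proportionality, $c_2(X_0)=\frac38K_{X_0}^2$ in real cohomology, and $X_0$ has slope $64$.

\section{Fivefolds fibred by ball quotients}

For a finite subset $P$ of a variety $W$, we denote by $W_P$ the blow-up at $P$ and by $E_p$ the exceptional
divisor over $p$. For $P'\subset P$ we put $E_{P'}=\sum_{p\in P'}E_p$.

\begin{theorem}\label{five}
There is an ample class $\ell$ on $X_0$ with the following property.
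For every $t_0>0$ there are $\kappa>0$ and a dense set of $t\in[t_0,\infty)$, for each of which there are a smooth
projective fivefold $W$, a number $n>0$, and, for all large integers $d$, a line bundle $H=H_d$ on $W$ and a finite
set $\Omega\subset W$ with $|\Omega|\geq\kappa nd^2$, such that:\\
{\rm 1)} If $\Phi(c,h)$ is a homogeneous polynomial of degree five in the Chern classes and a divisor class $h$,
then
$$\lim_{d\to\infty}\frac1{nd^2}\int_W\Phi(c(W),H)=\frac12\int_{X_0}\frac{\partial^2\Phi}{\partial h^2}(c(X_0),t\ell).$$
{\rm 2)} $H\otimes\cI_P$ is globally generated for every $P\subset\Omega$.\\
{\rm 3)} Let $P\subset\Omega$ and $r\in\{2,3\}$. For $i=1,\dots,r$ let $A_i=\lambda_iH-\sum_{p\in P}m_{ip}E_p$,
with positive integers $\lambda_i$ and $m_{ip}\leq\lambda_i$.
Then general members of $|A_1|,\dots,|A_r|$ meet transversally in a smooth connected variety $Y\subset W_P$ with
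$\pi_1(Y)\cong\pi$. On $Y$ the class $H$ is big and $K_W+H$ is nef.
\end{theorem}

\begin{proof}
We first produce small polarizations by multiplication on the Albanese variety, as Pardini did in~\cite{pardini}.
Let $a_0:X_0\to A$ be the Albanese map and $q=\dim A$.
Pulling back multiplication by $k$ gives a connected \'etale cover $X\to X_0$ with group $A[k]$, and a map
$a:X\to A$ which is again finite, unramified and birational onto its image.
We have $X=\BB/\Gamma_k$, with $\Gamma_k$ characteristic in $\Gamma_0$.
The group $G=\Gamma/\Gamma_k$ acts on $X$ and, by affine maps, on $A$, and $a$ is equivariant.
The normal subgroup $A[k]$ acts by translations, and the linear parts of the action do not depend on $k$.

Fix a very ample $L_1$ on $A$, and put
$$L=\bigotimes_{g}g^*L_1,\qquad \cL=L^{\otimes k},\qquad \ell=a_0^*L,$$
where $g$ runs over representatives of $G/A[k]=\Gamma/\Gamma_0$.
The numerical classes of $L$ and $\ell$ do not depend on $k$.
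The $k$-th power of a line bundle is invariant under $A[k]$, so $G$ preserves the isomorphism class of $\cL$.
On $X$ we have the numerical equivalence $\cL\equiv\ell/k$.

Fix an integer $b$ with $t_0b^2>4q$. We take $k=bl$ and $t=4j/k\geq t_0$, with positive integers $l$ and $j$.
These $t$ are dense in $[t_0,\infty)$. Let $\Sigma\subset X$ be the $A[l]$-orbit of a general point.
Over a neighbourhood of $a(\Sigma)$ the map $a$ is a closed embedding, and $2jk=tk^2/2>q(l^2+1)$.
By Lemma~\ref{abelian},
\begin{equation}\label{gen}
\cL^{2j}\otimes\cI_P\mbox{ is globally generated on $X$ for every }P\subset\Sigma .
\end{equation}

Let $\gamma_1,\dots,\gamma_s$ be reflections which generate $\Gamma$, and let $\sigma_i\in G$ be their images.
Apply Lemma~\ref{surface} to $\cL^j$ on $X$ to get $V$ and $M$. Put
$$\oV=V/G,\qquad \oW=(X\times V)/G,$$
and let $f:\oW\to\oV$ be the projection. Its general fibre is $X$.
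All stabilizers on $X\times V$ have order at most two. By Theorem~\ref{ball}~3), the components of the fixed locus
of $\sigma_i$ on $X$ have dimension $2$ or $0$. So the points of $X\times V$ with non-trivial stabilizer form
disjoint smooth threefolds and curves. Let $W$ be the quotient by $G$ of the blow-up of $X\times V$ along them.
Then $W$ is smooth, and $W\to\oW$ is crepant except over the images of the curves.

The stabilizers act trivially on the fibres of $(\cL^j\boxtimes M)^{2}$, so this bundle descends to a line bundle
$H_0$ on $\oW$. It is generated relative to $f$. Indeed, at any point of $X\times V$, and over an invariant affine
open set of $V$, choose a section of $\cL^j\boxtimes M$ which does not vanish there, is an eigenvector of the
stabilizer of its image in $V$, and vanishes over the other points of that orbit in $V$.
The sum of the $G$-translates of its square is an invariant section which does not vanish at the given point.
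Take a very ample $N$ on $\oV$ and put
$$H'=H_0+dN,\qquad H=2H',\qquad n=4N^2k^{2q}.$$
The class $N^2$ on $W$ is a multiple of the general fibre, and $N^3=0$.
On that fibre $c(W)$ restricts to $c(X)$, and $H$ restricts to $t\ell$ numerically. This proves 1).

Let $\cE=f_*H_0$ be $d_0$-regular with respect to $N$, and put $\rho=\lfloor(d-d_0)/2\rfloor$.
Let $R\subset\oV$ be the intersection of two general members of $|\rho N|$.
Identify each fibre of $f$ over $R$ with $X$, and let $\Omega$ be the union of the copies of $\Sigma$.
Then $|\Omega|=\rho^2N^2l^{2q}\geq\kappa nd^2$ for large $d$, where $\kappa=1/(20b^{2q})$.
The Koszul complex of $R$ shows that $\cI_R\cE$ is $d$-regular.
For $P\subset\Omega$ the sheaf $f_*(H_0\otimes\cI_P)$ contains $\cI_R\cE$ with finite colength, so it is
$d$-regular too. By (\ref{gen}) it generates $H_0\otimes\cI_P$.
Hence $H'\otimes\cI_P$ is globally generated on $\oW$, which proves 2).

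For large $d$ both $H'$ and $K_{X\times V}+H$ are ample on $X\times V$.
Put $P_{im}=\{p\mid m_{ip}\geq m\}$. Then
$$A_i=\lambda_iH'+\sum_{m=1}^{\lambda_i}(H'-E_{P_{im}})$$
is free on $\oW_P$ and positive on every curve, and so it is ample there.
Pull back general members of the $|A_i|$ to the blow-up of $X\times V$ at the points over $P$, and let $Y'$ be
their intersection. By the theorems of Bertini and Lefschetz, $Y'$ is smooth and connected, and
$\pi_1(Y')=\pi_1(X\times V)=\Gamma_k\times\pi$.
Since $2\leq r\leq3$, the variety $Y'$ misses the fixed curves and meets every fixed threefold, transversally.
Hence $Y$ is the quotient by $G$ of the blow-up $Y''$ of $Y'$ along the fixed loci, and $W\to\oW$ is crepant
along $Y$. This gives the assertions on $H$ and $K_W+H$.

The universal cover of $Y''$ is the pullback of $\BB\times\widetilde T\to X\times T$, where $\widetilde T$ is the
universal cover of $T$. The group $\Gamma\times\pi$ acts on it with quotient $Y$.
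An element with a fixed point lies in $\Gamma$, because $\pi$ acts freely on $\widetilde T$.
The fixed locus of $\gamma_i$ in $\BB$ maps onto a surface $D_i\subset X$ fixed by $\sigma_i$, and $Y'$ meets
$D_i\times V^{\sigma_i}$. Thus every $\gamma_i$ has a fixed point on the universal cover of $Y''$.
By Remark~\ref{known}~i) we obtain $\pi_1(Y)\cong\pi$.
\end{proof}

\section{Threefolds with slope between $27$ and $64$}

\begin{theorem}\label{high}
For $27<\beta<64$ the interval $[27,\beta]$ is filled.
\end{theorem}

\begin{proof}
Take $W$, $H$ and $\Omega$ as in Theorem~\ref{five}. Choose $P\subset\Omega$ and $m_p\in\{3,4,5,6,7\}$ for $p\in P$.
Let $Z\subset W_P$ be the intersection of general members of $|H-E_P|$ and $|7H-\sum m_pE_p|$.
It is a smooth threefold with fundamental group $\pi$. With $P_m=\{p\mid m_p\geq m\}$, adjunction gives
$$K_Z=K_W+8H-\sum(m_p-3)E_p=(K_W+H)+3H+\sum_{m=4}^7(H-E_{P_m}).$$
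This is nef and big, so $Z$ is a minimal threefold.

Let $b_d$ be the value of $\cc(Z)$ for $P=\emptyset$.
By Remark~\ref{known}~iii), a point with $m_p=m$ contributes to $c(Z)$ the factor
\begin{align*}
\frac{(1-x)(1+x)^4}{1+mx}&=1+(3-m)x+(m-1)(m-2)x^2\\
&\qquad-(m^3-3m^2+2m+2)x^3,
\end{align*}
where $x=-E_p$ and $x^3=-m$ on $Z$. Hence $\cc(Z)=b_d+\sum_pa(m_p)$ with
$$a(m)=\Bigl(-m(m-3)^3,\ -\binom m4,\ m^4-3m^3+2m^2+2m\Bigr).$$
This is a polynomial of degree four in $m$. So the group generated by $a(3),\dots,a(7)$ contains $a(m)$ for all
integers $m$. In particular it contains
$$a(1)=(8,0,2),\quad a(2)=(2,0,4),\quad a(3)=(0,0,24),\quad a(4)=(-4,-1,104),$$
and therefore it is $\Lambda$.

Put $n_d=nd^2$. We have $b_d=\int_W7H^2\Psi(c(W),H)$, where the vector $\Psi(c,h)$ is
$(-c_1^3,-c_1c_2/24,c_3)$ evaluated on the total class $c/((1+h)(1+7h))$.
By Theorem~\ref{five}~1), $b_d/n_d$ tends to a vector $u(t)$ of cubic polynomials in $t$, which depend only on
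$X_0$ and $\ell$. The first entry comes from $7h^2(K+8h)^3$, so it is positive for $t\geq0$.
We have $u(0)=7\cc(X_0)$, which has slope $64$. The coefficient of $t^3$ is computed from
$$\frac1{(1+h)(1+7h)}=1-8h+57h^2-\cdots,$$
and has slope $24\cdot8^2/57<27$.
Take $I=[t_0,t_1]$ with $t_0$ small and $t_1$ large, and apply Theorem~\ref{five} with this $t_0$.
Then Theorem~\ref{criterion} gives the result.
\end{proof}

\section{Threefolds with slope between $6$ and $52$}

Here we follow the method of Persson~\cite{persson} and use double covers whose branch divisors have prescribed
singularities.

\begin{theorem}\label{low}
For $6<\alpha<52$ the interval $[\alpha,52]$ is filled.
\end{theorem}

\begin{proof}
Fix an integer $\lambda\geq7$ such that
\begin{equation}\label{lambda}
\frac{6(\lambda+3)^2}{\lambda(\lambda+3)+5/4}<\alpha .
\end{equation}
Take $W$, $H$ and $\Omega$ as in Theorem~\ref{five}. Choose disjoint sets $P,P'\subset\Omega$, and
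$m_p\in\{1,2,3\}$ for $p\in P$. Let $S\subset W$ be the intersection of three general members of $|H|$ through
$P\cup P'$. By Theorem~\ref{five}~2) and 3), $S$ is a smooth surface with $\pi_1(S)\cong\pi$, on which $H$ is big
and $K_W+H$ is nef. The numbers $K_S^2$, $c_2(S)$, $K_SH$ and $H^2$ do not depend on $P$ and $P'$.

Let $Y$ be the blow-up of $S_P\times\PP^1$ at $P'\times\{0\}$. Let $E'$ be the total exceptional divisor and $F$
the pullback of a point of $\PP^1$. On $Y$ we put
$$A=\lambda H+3F-\sum_{p\in P}m_pE_p-3E'.$$
With $P_m=\{p\in P\mid m_p\geq m\}$, the classes $H-E_{P_m}$ and $H+F-E'$ are free by Theorem~\ref{five}~2).
We have
\begin{align*}
A&=(\lambda-6)H+\sum_{m=1}^3(H-E_{P_m})+3(H+F-E'),\\
K_Y+A&=(K_W+H)+(\lambda-1)H+\sum_{m=2}^3(H-E_{P_m})+(H+F-E').
\end{align*}
Thus $A$ is free and $K_Y+A$ is nef. Both are big, because $H^2(H+F-E')>0$.
By Proposition~\ref{double}, a general member of $|2A|$ defines a minimal threefold $Z$ with $\pi_1(Z)\cong\pi$.

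We compute $\cc(Z)$ from Proposition~\ref{double} and the formula $e(B)=B(c_2-c_1B+B^2)$.
For any surface $S'$ and the class $M+3F$ on $S'\times\PP^1$, these formulas give
\begin{equation}\label{genus2}
\bigl(6(K+M)^2,\ \chi(\cO_{S'})+M(K+M),\ -2c_2(S')-20KM-64M^2\bigr),
\end{equation}
where $K=K_{S'}$. Let $b_d$ be this vector for $S'=S$ and $M=\lambda H$.
By (\ref{genus2}), a point $p\in P$ with $m_p=m$ adds
$$a_m=\bigl(-6(m-1)^2,\ -m(m-1),\ 64m^2-20m-2\bigr).$$
At a point of $P'$, the number $(K_Y+A)^3$ drops by $1$, and so does $\chi(K_Y+A)$. Moreover, $e(Y)$ grows by $2$
and $e(B)$ drops by $144$. Hence $\cc(Z)-b_d$ is a sum of the vectors
$$a_1=(0,0,42),\quad a_2=(-6,-2,214),\quad a_3=(-24,-6,514),\quad a'=(-2,-1,148),$$
one for each point of $P\cup P'$. They generate $\Lambda$, since
$$a_3-6a_2+6a'=(0,0,118)\quad\mbox{and}\quad a_2-2a'=(-2,0,-82).$$

Put $n_d=nd^2$. The surface $S$ has class $H^3$ and $c(S)=c(W)/(1+H)^3$.
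By Theorem~\ref{five}~1), $b_d/n_d$ tends to a vector $u(t)$ of cubic polynomials in $t$ without constant terms,
which depend only on $X_0$, $\ell$ and $\lambda$. Its first entry is positive for $t>0$.
The first two entries of the coefficient of $t$ are
$$18K_{X_0}^2\ell\quad\mbox{and}\quad\frac14\bigl(K_{X_0}^2+c_2(X_0)\bigr)\ell=\frac{11}{32}K_{X_0}^2\ell .$$
So the slope of $u(t)$ tends to $576/11>52$ as $t\to0$.
The coefficient of $t^3$ is computed from $(1+h)^{-3}=1-3h+6h^2-\cdots$, and its slope is the left-hand side of
(\ref{lambda}). Take $I=[t_0,t_1]$ with $t_0$ small and $t_1$ large. Then Theorem~\ref{criterion} applies.
\end{proof}

Theorems~\ref{high} and~\ref{low} together prove Main Theorem.

\begin{thebibliography}{99}
\bibitem{armstrong} M.~A.~Armstrong, The fundamental group of the orbit space of a discontinuous group,
Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.
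\bibitem{CL} M.-C.~Chang and A.~F.~Lopez, A linear bound on the Euler number of threefolds of Calabi--Yau and of
general type, Manuscripta Math. {\bf 105} (2001), 47--67.
\bibitem{chen} Z.~Chen, On the geography of surfaces. Simply connected minimal surfaces with positive index,
Math. Ann. {\bf 277} (1987), 141--164.
\bibitem{DM} P.~Deligne and G.~D.~Mostow, Monodromy of hypergeometric functions and non-lattice integral
monodromy, Publ. Math. IH\'ES {\bf 63} (1986), 5--89.
\bibitem{deraux} M.~Deraux, Forgetful maps between Deligne--Mostow ball quotients,
Geom. Dedicata {\bf 150} (2011), 377--389.
\bibitem{FL} W.~Fulton and R.~Lazarsfeld, Connectivity and its applications in algebraic geometry,
Lecture Notes in Math. {\bf 862}, Springer, 1981, 26--92.
\bibitem{GKPT} D.~Greb, S.~Kebekus, T.~Peternell and B.~Taji, The Miyaoka--Yau inequality and uniformisation of
canonical models, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 52} (2019), 1487--1535.
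\bibitem{hirzebruch} F.~Hirzebruch, Arrangements of lines and algebraic surfaces,
Arithmetic and Geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 113--140.
\bibitem{hunt} B.~Hunt, Complex manifold geography in dimension 2 and 3,
J. Differential Geom. {\bf 30} (1989), 51--153.
\bibitem{liu} X.~Liu, On the geography of threefolds, Tohoku Math. J. {\bf 49} (1997), 59--71.
\bibitem{LP} C.~Llosa Isenrich and P.~Py, Subgroups of hyperbolic groups, finiteness properties and complex
hyperbolic lattices, Invent. Math. {\bf 235} (2024), 233--254.
\bibitem{nori} M.~V.~Nori, Zariski's conjecture and related problems,
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 16} (1983), 305--344.
\bibitem{pardini} R.~Pardini, The Severi inequality $K^2\geq4\chi$ for surfaces of maximal Albanese dimension,
Invent. Math. {\bf 159} (2005), 669--672.
\bibitem{persson} U.~Persson, Chern invariants of surfaces of general type,
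Compositio Math. {\bf 43} (1981), 3--58.
\bibitem{PR} V.~Platonov and A.~Rapinchuk, Algebraic Groups and Number Theory, Academic Press, 1994.
\bibitem{RU} X.~Roulleau and G.~Urz\'ua, Chern slopes of simply connected complex surfaces of general type are
dense in $[2,3]$, Ann. of Math. {\bf 182} (2015), 287--306.
\bibitem{serre} J.-P.~Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$,
Symposium Internacional de Topolog\'{\i}a Algebraica, Mexico, 1958, 24--53.
\bibitem{sommese} A.~J.~Sommese, On the density of ratios of Chern numbers of algebraic surfaces,
Math. Ann. {\bf 268} (1984), 207--221.
\bibitem{TU} S.~Troncoso and G.~Urz\'ua, Savage surfaces, J. Eur. Math. Soc. {\bf 25} (2023).
\bibitem{yau} S.-T.~Yau, Calabi's conjecture and some new results in algebraic geometry,
Proc. Nat. Acad. Sci. U.S.A. {\bf 74} (1977), 1798--1799.
\end{thebibliography}
\end{document}
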